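\documentclass[10pt]{amsart}
\usepackage{mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wnorm}[1]{\|#1\|_{\varphi}}
\newcommand{\wip}[2]{\langle #1,#2\rangle_{\varphi}}
\newcommand{\abs}[1]{|#1|}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short convergence proof for a KdV scheme]{A short convergence proof
for a higher-order scheme for the Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Dutta, Koley and Risebro introduced a weighted implicit Galerkin scheme for
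  the KdV equation. Their theorem states that, for data in $L^2$, the
  approximations obey three a priori bounds and that a subsequence converges
  strongly, locally in space and time, to a weak solution. We give a short
  proof of the whole theorem under the same hypotheses. It rests on one
  telescoping energy inequality and one local spline projection.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the finite element approximation of the Korteweg--de Vries
(KdV) equation on the line,
\begin{equation}\label{eq:kdv}
  \begin{cases}
    u_t+\bigl(\frac{u^2}{2}\bigr)_x+u_{xxx}=0, & (x,t)\in\R\times(0,T),\\
    u(x,0)=u_0(x), & x\in\R,
  \end{cases}
\end{equation}
when the initial function $u_0$ is only square integrable.

The equation describes long waves in which nonlinear steepening competes with
dispersion. Kato \cite{Kato} and Kruzhkov and Faminskii \cite{KF} found that
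dispersion gains a derivative locally: the $L^2$ norm of $u_0$ controls the
$L^2$ norm of $u_x$ on bounded sets of space-time. This is enough to construct
weak solutions by compactness.

Existence proofs by discretization go back to Sj\"oberg \cite{Sjoberg}. For
$L^2$ data, discrete versions of the smoothing estimate were used for
difference schemes by Amorim and Figueira \cite{AF} and by Holden, Koley and
Risebro \cite{HKR}. Dutta, Koley and Risebro \cite{DKR} built Kato's weight
into a Galerkin method with implicit Euler time steps, and their convergence
result \cite[Theorem~3.1]{DKR} is our subject. Their strategy was later adapted
to Crank--Nicolson schemes for the KdV equation \cite{DR}, the Benjamin--Ono
equation \cite{Galtung} and the fractional KdV equation \cite{DS}. More
recently, Liu \cite{Liu} has studied a weighted semi-discrete scheme on a
bounded interval, for small data, by semigroup methods. For the theorem of
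\cite{DKR} itself we know of no proof other than the original one.

That proof solves each time step by an induction with tuned constants. It
derives stability from a weighted interpolation inequality and a comparison
with a nonlinear differential equation. It then quotes Sobolev estimates for
two global projections, and identifies the limit by estimating five
consistency errors. We keep Kato's identity, the fixed point map and the
Aubin--Simon lemma, and shorten the rest in three ways.

First, we retain the term $\wnorm{u^{n+1}-u^n}^2$ in the energy identity, which
is discarded in \cite{DKR}, and bound the source terms crudely on a fixed ball.
One telescoping sum then gives the time of existence, the $L^2$ bound and the
smoothing estimate. The same sum shows that the piecewise linear and the
piecewise constant interpolants in time have the same limit.

Second, we move the time derivative onto the discrete test function. Written
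with both interpolants, the scheme is then an exact integral identity whose
terms converge one by one to those of the weak formulation. The five error
terms do not arise.

Third, we replace the two global projections by a single local one. This also
closes a gap: the bound on the time derivative in \cite{DKR} uses an orthogonal
projection that preserves supports, and no such projection exists
(Remark~\ref{rem:support}).

These devices are known in other settings. The use of numerical dissipation to
compare two interpolants is classical for the Navier--Stokes equations
\cite[Chapter~III, \S4]{Temam}. A similar telescoping bound appears in
\cite[Section~2]{Galtung} for a discretization in time alone, which conserves
the $L^2$ norm. Local spline projections go back to de Boor and Fix
\cite{dBF}. Estimate \eqref{eq:comm} below is the superapproximation, or
discrete commutator, property of Nitsche and Schatz \cite{NS} and Bertoluzza
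\cite{Bertoluzza}; Guermond \cite{Guermond} used it to localize Galerkin
approximations of the Navier--Stokes equations.

Section~\ref{sec:scheme} describes the scheme and solves one time step.
Section~\ref{sec:conv} contains the a priori bounds and ends with the
convergence result, Theorem~\ref{thm:main}. Since the scheme is unchanged, we
refer to \cite[Section~4]{DKR} for numerical experiments.

\section{The numerical scheme}\label{sec:scheme}
Let $x_j=j\Dx$ and $I_j=[x_{j-1},x_j]$ for $j\in\Z$, and let $t_n=n\Dt$ with
$t_N=T$. We take $\Dx\le1$ and write the hypothesis $\Dt=\mathcal O(\Dx^2)$ as
\begin{equation}\label{eq:cfl}
  \Dt\le\kappa\,\Dx^2,
\end{equation}
where $\kappa>0$ is arbitrary but fixed.

Fix $R>0$. The weight $\varphi$ of \cite{DKR} is a mollification of
$\max\{1,\min\{1+x+R,1+2R\}\}$. We use only the following properties:
$1\le\varphi\le1+2R$, the first three derivatives of $\varphi$ are bounded and
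compactly supported, $\varphi_x\ge0$ on $\R$, and $\varphi_x>0$ on $[-R,R]$. By
continuity we can fix a bounded open interval $J$ with
\begin{equation}\label{eq:J}
  [-R,R]\subset J,\qquad \inf_J\varphi_x>0 .
\end{equation}
We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of
$L^2(\R)$. The weighted product $\wip{f}{g}=(f,\varphi g)$ defines an
equivalent norm $\wnorm{\cdot}\ge\norm{\cdot}$. The space $H^{-2}(-R,R)$ is the
dual of $H^2_0(-R,R)$.

\subsection{Variational form}
Fix an integer $r\ge2$, let $\Pol_r$ be the polynomials of degree at most $r$,
and put
\[
  S_\Dx=\{v\in H^2(\R) : v|_{I_j}\in\Pol_r \text{ for all } j\}.
\]
Let $u^0$ be the $L^2(\R)$-orthogonal projection of $u_0$ onto $S_\Dx$, and
write $D_t^+u^n=(u^{n+1}-u^n)/\Dt$. The scheme asks for $u^{n+1}\in S_\Dx$ with
\begin{equation}\label{eq:scheme}
  \wip{D_t^+u^n}{v}
  =\tfrac12\bigl((u^{n+1})^2,(\varphi v)_x\bigr)
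   -\bigl(u^{n+1}_x,(\varphi v)_{xx}\bigr)
  \qquad\text{for all } v\in S_\Dx .
\end{equation}

We regard $r$, $\kappa$ and the mollifier as fixed. Constants $C$, and the
threshold in the phrase ``$\Dx$ small'', may depend on these and on $R$ and
$\norm{u_0}$, but not on $\Dx$, $\Dt$ or $n$.

Scaling and the equivalence of norms on $\Pol_r$ give the inverse inequalities
\begin{equation}\label{eq:inverse}
  \norm{v}_{H^m}\le C\Dx^{-m}\norm{v}\quad(m=1,2),\qquad
  \norm{v_x}_{L^\infty}\le C\Dx^{-3/2}\norm{v}
\end{equation}
for $v\in S_\Dx$, on each cell and hence on $\R$. In particular $S_\Dx$ is
closed in $L^2(\R)$. For $v\in H^2(\R)$, integration by parts gives Kato's
identities
\begin{equation}\label{eq:kato}
  \begin{aligned}
  \bigl(v_x,(\varphi v)_{xx}\bigr)
  &=\frac32\int_\R\varphi_xv_x^2\,dx-\frac12\int_\R\varphi_{xxx}v^2\,dx,\\
  \bigl(v^2,(\varphi v)_x\bigr)&=\frac23\int_\R\varphi_xv^3\,dx .
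  \end{aligned}
\end{equation}

\subsection{Solving one time step}
Define $M>0$ by $M^2=1+(1+2R)\norm{u_0}^2$, so that $\wnorm{u^0}^2\le M^2-1$.

\begin{lemma}\label{lem:step}
  If $\Dx$ is small and $\wnorm{u^n}\le M$, then \eqref{eq:scheme} has exactly
  one solution with $\wnorm{u^{n+1}}\le4M$.
\end{lemma}
\begin{proof}
  For a fixed mesh, the form $a(y,v)=\wip{y}{v}+\Dt\,(y_x,(\varphi v)_{xx})$ is
  bounded on $S_\Dx$. By \eqref{eq:kato}, $a(v,v)\ge\frac12\wnorm{v}^2$ once
  $\Dt\norm{\varphi_{xxx}}_{L^\infty}\le1$. The Lax--Milgram lemma therefore
  gives a linear map $L\colon L^2(\R)\to S_\Dx$ with $a(Lf,v)=\wip{f}{v}$ for
  all $v\in S_\Dx$, and $\wnorm{Lf}\le2\wnorm{f}$. The solutions of
  \eqref{eq:scheme} are the fixed points of
  \[
    \Phi(y)=L(u^n-\Dt\,yy_x).
  \]
  Let $y,z\in S_\Dx$ lie in the ball $\wnorm{\cdot}\le4M$. Since
  $yy_x-zz_x=(y-z)y_x+z(y-z)_x$, we get from \eqref{eq:inverse} and
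  \eqref{eq:cfl} that, for small $\Dx$,
  \[
    \wnorm{\Phi(y)-\Phi(z)}\le C\Dt\,\Dx^{-3/2}\wnorm{y-z}
    \le\tfrac12\wnorm{y-z}.
  \]
  As $\wnorm{\Phi(0)}\le2M$, the map $\Phi$ sends the ball into itself, and
  Banach's fixed point theorem applies.
\end{proof}

From now on $u^{n+1}$ is this solution. It is the limit of the iteration
$w^{\ell+1}=\Phi(w^\ell)$, $w^0=u^n$, and is thus the solution selected in
\cite{DKR}.

\section{Convergence}\label{sec:conv}
We begin with the energy inequality, from which all later bounds are derived.

\begin{lemma}\label{lem:energy}
  There is $T=T(R,\norm{u_0})>0$ such that, for small $\Dx$, the functions
  $u^1,\dots,u^N$ exist and, for $0\le m\le N$,
  \begin{equation}\label{eq:energy}
    \wnorm{u^m}^2+\sum_{n=0}^{m-1}\wnorm{u^{n+1}-u^n}^2
    +\Dt\sum_{n=0}^{m-1}\int_\R\varphi_x\,(u^{n+1}_x)^2\,dx\le M^2 .
  \end{equation}
\end{lemma}
\begin{proof}
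  Suppose that $\wnorm{u^n}\le M$. Put $y=u^{n+1}$ and
  $E=(\int_\R\varphi_xy_x^2\,dx)^{1/2}$. Taking $v=2\Dt\,y$ in
  \eqref{eq:scheme} and using \eqref{eq:kato}, we find
  \[
    \wnorm{y}^2-\wnorm{u^n}^2+\wnorm{y-u^n}^2+3\Dt\,E^2
    =\Dt\int_\R\bigl(\varphi_{xxx}+\tfrac23\varphi_xy\bigr)y^2\,dx .
  \]
  We have $\norm{y}\le4M$, so the Cauchy--Schwarz inequality gives
  \[
    \norm{\varphi_xy}_{L^\infty}
    \le\int_\R\bigl(\abs{\varphi_xy_x}+\abs{\varphi_{xx}y}\bigr)\,dx
    \le C(E+1).
  \]
  The right side of the identity is therefore at most
  $C\Dt\,(E+1)\le\Dt\,(2E^2+A)$, where $A>0$ depends only on $\varphi$ and $M$.
  Hence
  \begin{equation}\label{eq:onestep}
    \wnorm{u^{n+1}}^2+\wnorm{u^{n+1}-u^n}^2+\Dt\,E^2\le\wnorm{u^n}^2+A\Dt .
  \end{equation}
  Set $T=1/A$. If $m\le N$ and $\wnorm{u^n}\le M$ for all $n<m$, then summing
  \eqref{eq:onestep} bounds the left side of \eqref{eq:energy} by
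  $\wnorm{u^0}^2+At_m\le M^2$. In particular $\wnorm{u^m}\le M$, and the lemma
  follows by induction on $m$.
\end{proof}

\subsection{A bound on the time derivative}
Inequality \eqref{eq:energy} controls $u^n_x$ on $J$ but not on all of $\R$. We
therefore need discrete test functions supported in $J$.

\begin{lemma}\label{lem:proj}
  There is a linear projection $\Pi$ of $L^2(\R)$ onto $S_\Dx$ such that
  $\norm{\Pi f}\le C\norm{f}$, the support of $\Pi f$ lies within distance
  $3\Dx$ of $\supp f$, and
  \begin{align}
    \norm{f-\Pi f}_{H^m}&\le C\Dx^{s-m}\norm{f}_{H^s},
      && m=0,1,2,\quad s=2,3,\label{eq:approx}\\
    \norm{\chi v-\Pi(\chi v)}&\le C\Dx\,\norm{\chi_x}_{L^\infty}\norm{v},
      && v\in S_\Dx,\quad\chi\in C_c^\infty(\R).\label{eq:comm}
  \end{align}
\end{lemma}
\begin{proof}
  Let $\Sigma$ be the space of $C^1$ functions that belong to $\Pol_r$ on each
  cell, so that $S_\Dx=\Sigma\cap L^2(\R)$. Let $B_i\in\Sigma$ be the B-splines
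  of degree $r$ with knots $x_j$ of multiplicity $r-1$. We use their basic
  properties \cite[Chapter~IX]{deBoor}: each $B_i$ is supported on at most
  three adjacent cells, every element of $\Sigma$ is a locally finite sum
  $\sum_ic_iB_i$, and the $B_i$ that do not vanish identically on a given cell
  form a basis of $\Pol_r$ there. Up to translation and scaling, this basis is
  the same for all cells and all $\Dx$.

  For each $i$ choose one cell in $\supp B_i$. Given $f\in L^2_{\rm loc}(\R)$,
  project $f$ orthogonally onto $\Pol_r$ on that cell, and let $c_i(f)$ be the
  coefficient of $B_i$ in the result. Put $\Pi f=\sum_ic_i(f)B_i$. Then
  $\Pi p=p$ for $p\in\Sigma$, and by scaling
  \[
    \norm{\Pi f}_{L^2(I_j)}\le C\norm{f}_{L^2(I_j^*)},\qquad
    I_j^*=I_{j-2}\cup\dots\cup I_{j+2}.
  \]
  This gives the $L^2$ bound and the claim about supports. For $p\in\Sigma$ we
  have $f-\Pi f=(f-p)-\Pi(f-p)$, so \eqref{eq:inverse} yields
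  \[
    \norm{f-\Pi f}_{H^m(I_j)}
    \le\norm{f-p}_{H^m(I_j)}+C\Dx^{-m}\norm{f-p}_{L^2(I_j^*)} .
  \]
  For \eqref{eq:approx}, let $p$ be the Taylor polynomial of $f$ of degree
  $s-1\le r$ at $x_j$; the right side is then at most
  $C\Dx^{s-m}\norm{f}_{H^s(I_j^*)}$. For \eqref{eq:comm}, take $m=0$,
  $f=\chi v$ and $p=\chi(x_j)v$; the right side is then at most
  $C\Dx\norm{\chi_x}_{L^\infty}\norm{v}_{L^2(I_j^*)}$. In both cases we square
  and sum over $j$.
\end{proof}

\begin{lemma}\label{lem:time}
  For small $\Dx$ and $0\le n<N$,
  \[
    \norm{\varphi D_t^+u^n}_{H^{-2}(-R,R)}
    \le C\bigl(1+\norm{u^{n+1}_x}_{L^2(J)}\bigr).
  \]
\end{lemma}
\begin{proof}
  Write $d=D_t^+u^n$ and $G=1+\norm{u^{n+1}_x}_{L^2(J)}$. Since
  $\norm{u^{n+1}}\le M$ and $\norm{(\varphi v)_x}_{L^\infty}\le
  C\norm{v}_{H^2}$, the scheme gives
  \begin{equation}\label{eq:dual}
    \abs{\wip{d}{v}}
    \le C\bigl(1+\norm{u^{n+1}_x}_{L^2(\supp v)}\bigr)\norm{v}_{H^2},
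    \qquad v\in S_\Dx .
  \end{equation}
  Taking $v=d$ and using \eqref{eq:inverse}, we get $\norm{d}\le C\Dx^{-3}$.

  Near $[-R,R]$ we can gain one power of $\Dx$. Fix $\chi\in C_c^\infty(J)$
  equal to $1$ on a neighbourhood of $[-R,R]$, and put $z=\Pi(\chi d)$ and
  $v=\Pi(\chi z)$. Then $\norm{v}_{H^2}\le C\Dx^{-2}\norm{z}$, and
  $\supp v\subset J$ for small $\Dx$. By \eqref{eq:comm} and \eqref{eq:dual},
  \begin{align*}
    \wnorm{z}^2&=\wip{z-\chi d}{z}+\wip{d}{\chi z-v}+\wip{d}{v}\\
    &\le C\bigl(\Dx\norm{d}+G\Dx^{-2}\bigr)\norm{z},
  \end{align*}
  so that $\norm{z}\le CG\Dx^{-2}$.

  Now let $\psi\in C_c^\infty(-R,R)$. Both $\psi$ and $\Pi\psi$ are supported
  in $[-R-3\Dx,R+3\Dx]$. For small $\Dx$ this interval lies in $J$, and
  $d-z=\Pi((1-\chi)d)$ vanishes on it. Hence, by \eqref{eq:dual} and
  \eqref{eq:approx} with $s=2$,
  \begin{align*}
    \abs{(\varphi d,\psi)}&=\abs{\wip{d}{\Pi\psi}+\wip{z}{\psi-\Pi\psi}}\\
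    &\le C\bigl(G+\Dx^2\norm{z}\bigr)\norm{\psi}_{H^2}
    \le CG\norm{\psi}_{H^2}.\qedhere
  \end{align*}
\end{proof}

\subsection{Passage to the limit}
We use the notion of solution from \cite{DKR}.

\begin{definition}
  A function $u\in L^2(0,T;H^1(-Q,Q))$ is a \emph{weak solution} of
  \eqref{eq:kdv} in $(-Q,Q)$ if every
  $\zeta\in C_c^\infty((-Q,Q)\times[0,T))$ satisfies
  \begin{equation}\label{eq:weak}
    \int_0^T\!\!\int_\R\Bigl(u\zeta_t+\frac{u^2}{2}\zeta_x
      -u_x\zeta_{xx}\Bigr)\,dx\,dt+\int_\R u_0(x)\zeta(x,0)\,dx=0 .
  \end{equation}
\end{definition}

For $t_n\le t<t_{n+1}$, define the approximate solution and its piecewise
constant companion by
\[
  u^\Dx(\cdot,t)=u^n+(t-t_n)D_t^+u^n,\qquad \bar u^\Dx(\cdot,t)=u^{n+1}.
\]

\begin{theorem}[{\cite[Theorem~3.1]{DKR}}]\label{thm:main}
  Let $u_0\in L^2(\R)$, $R>0$ and $\Dt=\mathcal O(\Dx^2)$. There are $T>0$ and
  $C$, depending only on $R$ and $\norm{u_0}$, such that for small $\Dx$ the
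  scheme \eqref{eq:scheme} is solvable up to time $T$ and
  \begin{align}
    \norm{u^\Dx}_{L^\infty(0,T;L^2(\R))}&\le C,\label{eq:a}\\
    \norm{u^\Dx}_{L^2(0,T;H^1(-R,R))}&\le C,\label{eq:b}\\
    \norm{\partial_t(\varphi u^\Dx)}_{L^2(0,T;H^{-2}(-R,R))}&\le C.\label{eq:c}
  \end{align}
  Every sequence $\Dx\to0$ has a subsequence along which $u^\Dx$ converges
  strongly in $L^2(0,T;L^2(-R,R))$. The limit is a weak solution of
  \eqref{eq:kdv} with $Q=R$, and hence also with $Q=R-1$.
\end{theorem}
\begin{proof}
  Take $T$ from Lemma~\ref{lem:energy}. By \eqref{eq:energy} and \eqref{eq:J},
  \begin{equation}\label{eq:sums}
    \max_{0\le n\le N}\norm{u^n}\le M,\qquad
    \Dt\sum_{n=0}^N\norm{u^n_x}_{L^2(J)}^2\le C,
  \end{equation}
  where the term $n=0$ is at most $C\Dt\,\Dx^{-2}\norm{u_0}^2\le C$ by
  \eqref{eq:inverse} and \eqref{eq:cfl}. On $(t_n,t_{n+1})$ the function
  $u^\Dx$ is a convex combination of $u^n$ and $u^{n+1}$, with time derivative
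  $D_t^+u^n$. So \eqref{eq:sums} gives \eqref{eq:a} and \eqref{eq:b} and,
  together with Lemma~\ref{lem:time}, also \eqref{eq:c}.

  The Aubin--Simon lemma \cite[Corollary~4]{Simon} says that a family bounded
  in $L^2(0,T;H^1(-R,R))$, with time derivatives bounded in
  $L^2(0,T;H^{-2}(-R,R))$, is relatively compact in $L^2(\Omega)$, where
  $\Omega=(-R,R)\times(0,T)$. We apply it to $\varphi u^\Dx$ and divide by
  $\varphi$. Along a subsequence, $u^\Dx\to u$ in $L^2(\Omega)$. The middle
  term of \eqref{eq:energy} gives
  \[
    \norm{\bar u^\Dx-u^\Dx}_{L^2(\Omega)}^2
    \le\Dt\sum_{n=0}^{N-1}\norm{u^{n+1}-u^n}^2\le M^2\Dt ,
  \]
  so $\bar u^\Dx\to u$ in $L^2(\Omega)$ as well. By \eqref{eq:sums},
  $\bar u^\Dx_x$ is bounded in $L^2(\Omega)$. Therefore
  $u\in L^2(0,T;H^1(-R,R))$ and
  \begin{equation}\label{eq:limits}
    (\bar u^\Dx)^2\to u^2\ \text{ in }L^1(\Omega),\qquad
    \bar u^\Dx_x\rightharpoonup u_x\ \text{ in }L^2(\Omega).
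  \end{equation}
  Also $u^0\to u_0$ in $L^2(\R)$. Indeed, by \eqref{eq:approx},
  $\norm{u_0-u^0}\le\norm{u_0-\Pi f}\to\norm{u_0-f}$ for every $f$ in the dense
  subspace $H^2(\R)$.

  Let $\zeta\in C_c^\infty((-R,R)\times[0,T))$ and put
  $\zeta^\Dx=\varphi\,\Pi(\zeta/\varphi)$, with $\Pi$ acting in $x$. This
  function vanishes near $t=T$ and, once $\Dx$ is small enough, for
  $\abs{x}\ge R$. Take $v=\Pi(\zeta(\cdot,t)/\varphi)$ in \eqref{eq:scheme} for
  $t_n<t<t_{n+1}$, integrate over $(0,T)$, and integrate by parts in $t$. The
  result is the identity
  \begin{equation}\label{eq:exact}
    \iint_\Omega\Bigl(u^\Dx\zeta^\Dx_t+\frac{(\bar u^\Dx)^2}{2}\zeta^\Dx_x
      -\bar u^\Dx_x\zeta^\Dx_{xx}\Bigr)\,dx\,dt
    +\int_\R u^0(x)\zeta^\Dx(x,0)\,dx=0 .
  \end{equation}
  Since $\Pi$ commutes with $\partial_t$, estimate \eqref{eq:approx} with $m=2$
  and $s=3$ shows that $\zeta^\Dx\to\zeta$ in $C^1([0,T];H^2(\R))$. In
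  particular $\zeta^\Dx_x\to\zeta_x$ uniformly, while $\zeta^\Dx_t$,
  $\zeta^\Dx_{xx}$ and $\zeta^\Dx(\cdot,0)$ converge strongly in $L^2$. By
  \eqref{eq:limits} and the strong convergence of $u^\Dx$ and $u^0$, each term
  of \eqref{eq:exact} tends to the corresponding term of \eqref{eq:weak}.
\end{proof}

\begin{remark}
  As in \cite{DKR}, the result is local in time. The choice $T=1/A$ served only
  to keep $\wnorm{u^n}$ bounded. Suppose that, for some other $T$, solutions of
  \eqref{eq:scheme} satisfy $\wnorm{u^n}\le M'$ for $n\le N$, uniformly in
  $\Dx$. Then \eqref{eq:onestep} holds with $A$ depending on $M'$, and its sum
  is \eqref{eq:energy} with another constant on the right. So the proof applies
  on every time interval on which the scheme is $L^2$ stable, with $C$
  depending also on $M'$ and $T$.
\end{remark}

\begin{remark}\label{rem:support}
  Lemma~3.2 of \cite{DKR} asserts that the $\wip{\cdot}{\cdot}$-orthogonal
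  projection $P$ onto $S_\Dx$ maps $C_c^\infty(-R,R)$ into the space $V$ of
  elements of $S_\Dx$ that vanish outside $(-R,R)$. To see that this fails,
  take $g\in S_\Dx$ equal to $1$ on $[-R,R]$, and let $y$ be $g$ minus its
  $\wip{\cdot}{\cdot}$-orthogonal projection onto $V$. The assertion would give
  $\wip{y}{\psi}=\wip{y}{P\psi}=0$ for all $\psi\in C_c^\infty(-R,R)$, so that
  $y=0$ on $(-R,R)$. But $y$ is continuous and $y(R)=1$. This is why the proof
  of Lemma~\ref{lem:time} contains a localization step.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} P.~Amorim and M.~Figueira, \emph{Convergence of a finite difference
method for the KdV and modified KdV equations with $L^2$ data}, Port. Math.
\textbf{70} (2013), 23--50.

\bibitem{Bertoluzza} S.~Bertoluzza, \emph{The discrete commutator property of
approximation spaces}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329}
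(1999), 1097--1102.

\bibitem{deBoor} C.~de Boor, \emph{A Practical Guide to Splines}, revised ed.,
Springer, New York, 2001.

\bibitem{dBF} C.~de Boor and G.~J. Fix, \emph{Spline approximation by
quasiinterpolants}, J. Approx. Theory \textbf{8} (1973), 19--45.

\bibitem{DKR} R.~Dutta, U.~Koley and N.~H. Risebro, \emph{Convergence of a
higher-order scheme for Korteweg--de Vries equation}, arXiv:1408.3552 (2014).
All references to its statements and proofs are to this version.

\bibitem{DR} R.~Dutta and N.~H. Risebro, \emph{A note on the convergence of a
Crank--Nicolson scheme for the KdV equation}, Int. J. Numer. Anal. Model.
\textbf{13} (2016), 657--675.

\bibitem{DS} M.~Dwivedi and T.~Sarkar, \emph{Stability and convergence analysis
of a Crank--Nicolson Galerkin scheme for the fractional Korteweg--de Vries
equation}, arXiv:2311.06589 (2023).

\bibitem{Galtung} S.~T. Galtung, \emph{A convergent Crank--Nicolson Galerkin
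scheme for the Benjamin--Ono equation}, Discrete Contin. Dyn. Syst. \textbf{38}
(2018), 1243--1268; arXiv:1612.00175.

\bibitem{Guermond} J.-L. Guermond, \emph{Finite-element-based Faedo--Galerkin
weak solutions to the Navier--Stokes equations in the three-dimensional torus
are suitable}, J. Math. Pures Appl. \textbf{85} (2006), 451--464.

\bibitem{HKR} H.~Holden, U.~Koley and N.~H. Risebro, \emph{Convergence of a
fully discrete finite difference scheme for the Korteweg--de Vries equation},
IMA J. Numer. Anal. \textbf{35} (2015), 1047--1077.

\bibitem{Kato} T.~Kato, \emph{On the Cauchy problem for the (generalized)
Korteweg--de Vries equation}, in: Studies in Applied Mathematics, Adv. Math.
Suppl. Stud. 8, Academic Press, New York, 1983, 93--128.

\bibitem{KF} S.~N. Kruzhkov and A.~V. Faminskii, \emph{Generalized solutions of
the Cauchy problem for the Korteweg--de Vries equation}, Mat. Sb. \textbf{120}
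(1983), 396--425.

\bibitem{Liu} K.~Liu, \emph{Linearize or discretize first? Error estimates under
mesh-uniform regularity and exponential stability for the KdV equation with
boundary dissipation}, arXiv:2610.39269 (2026).

\bibitem{NS} J.~A. Nitsche and A.~H. Schatz, \emph{Interior estimates for
Ritz--Galerkin methods}, Math. Comp. \textbf{28} (1974), 937--958.

\bibitem{Simon} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann.
Mat. Pura Appl. (4) \textbf{146} (1987), 65--96.

\bibitem{Sjoberg} A.~Sj\"oberg, \emph{On the Korteweg--de Vries equation:
existence and uniqueness}, J. Math. Anal. Appl. \textbf{29} (1970), 569--579.

\bibitem{Temam} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical
Analysis}, North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
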